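\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\demo}{\noindent {\it \small Proof:}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Cancellation of poles and Kirillov-Reshetikhin modules]{Cancellation of poles and Kirillov-Reshetikhin modules of quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hernandez's tableau formula for the $q$-characters of Kirillov-Reshetikhin modules of $\U_q(sl_{n+1}^{tor})$, $n\geq 1$, and of $\U_q(\hat{sl}_\infty)$. The vanishing of the trace of a commutator imposes a divisibility condition on the $q$-character. This condition determines the $q$-character, and it is checked on tableaux by changing one entry at a time.
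\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Wind the Dynkin diagram of type $A_\infty$, whose nodes are the integers, around a cycle with $n+1$ nodes. The quantum affinizations of these two diagrams are $\U_q(\hat{sl}_\infty)$ and the quantum toroidal algebra $\U_q(sl_{n+1}^{tor})$. Reduction of the nodes modulo $n+1$ gives a map $\phi_n$ on $q$-characters.

The main theorem of Hernandez's paper \cite{H4} (Theorem 4.2 there) concerns Kirillov-Reshetikhin modules. It says that $\phi_n$ sends their $q$-characters for the first algebra to their $q$-characters for the second, and that both are explicit sums over semi-standard tableaux. The proof in \cite{H4} has three substantial inputs: the tableau formula for $\U_q(\hat{sl}_{N})$, in which one lets $N\to\infty$; the description of $q$-characters by screening operators \cite{FR, FM}; and the characterization of toroidal Kirillov-Reshetikhin $q$-characters established in \cite{H3}.

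Our purpose is to prove this theorem (Theorem \ref{main}) without any of these inputs. We start from the defining relations and from the definition of the modules as simple integrable modules. Not even the $q$-characters of $\U_q(\hat{sl}_2)$ are needed. One argument covers all $1\leq n\leq\infty$, so the formula for $\U_q(\hat{sl}_\infty)$ is proved along with the others.

Here is the idea. Up to a constant term and a scalar, the Cartan current $\phi_j^+(z)$ is a commutator. Take its trace on the sum of the $l$-weight spaces of the monomials $mA_{j,b}^{-r}$, $r\in\ZZ$. The terms which could have a pole at $z=b^{-1}$ form the trace of a commutator on a finite-dimensional space, so they cancel. Hence the corresponding part of the $q$-character is divisible by an explicit power of $1+A_{j,b}^{-1}$ (Proposition \ref{trace}). Two extremal arguments show that this determines the $q$-character (Proposition \ref{unique}). The tableau sum has the same divisibility, because it splits into cubes (Proposition \ref{cubes}).

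Several ingredients have a history. The plan of characterizing the answer and then testing the tableau sum is that of \cite{H4}. Cancellation of poles is the guiding principle of the analytic Bethe ansatz, where it is checked on tableaux by exchanging consecutive entries \cite{KS, T}; its relation to $q$-characters is explained in \cite{FR}. Lemma \ref{step} is a form of \cite[Proposition 3.1]{Y}. Looking at the rightmost spectral parameter is the device of right-negative monomials of \cite{FM}, applied to Kirillov-Reshetikhin modules in \cite{N2, H2}. Our contribution is to obtain the divisibility from a trace, and to show that it suffices for the whole proof.

Related modules with bases of plane partitions are constructed in \cite{FJMM} for the two-parameter toroidal algebra with generic parameters. That genericity fails here, and $l$-weight spaces can have dimension greater than $1$. For recent work on $\phi_n$ beyond Kirillov-Reshetikhin modules, using cluster algebras, see \cite{S}.

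\section{The algebras $\U_n$}

Throughout, $q\in\CC^*$ is not a root of unity and $[t]_q=(q^t-q^{-t})/(q-q^{-1})$. Put $I_n=\ZZ/(n+1)\ZZ$ for $1\leq n<\infty$, and $I_\infty=\ZZ$. The class of $R\in\ZZ$ in $I_n$ is written $[R]$. For $j,j'\in I_n$ let
$$C_{j',j}(z)=(z+z^{-1})\delta_{j',j}-\delta_{j',j+1}-\delta_{j',j-1}.$$

Let $\U_n$ be $\U_q(sl_{n+1}^{tor})$ if $n<\infty$ and $\U_q(\hat{sl}_\infty)$ if $n=\infty$. We set the central element $c^{1/2}$ equal to $1$, which is its value on the modules considered. The generators are $x_{j,r}^\pm$, $k_j^{\pm1}$, $h_{j,t}$ ($j\in I_n$, $r\in\ZZ$, $t\in\ZZ\setminus\{0\}$). The $k_j$ and $h_{j,t}$ all commute, and
\begin{gather}
k_{j'}x_{j,r}^\pm k_{j'}^{-1}=q^{\pm C_{j',j}(1)}x_{j,r}^\pm,\qquad
[h_{j',t},x_{j,r}^\pm]=\pm\frac{[t]_q}{t}\,C_{j',j}(q^t)\,x_{j,r+t}^\pm,\label{hx}\\
[x_{j',r'}^+,x_{j,r}^-]=\delta_{j',j}\,\frac{\phi_{j,r+r'}^+-\phi_{j,r+r'}^-}{q-q^{-1}}.\label{xx}
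\end{gather}
Here $\phi^\pm_{j,\mp r}=0$ for $r>0$, and
$$\phi_j^\pm(z)=\sum_{r\geq0}\phi_{j,\pm r}^\pm z^{\pm r}=k_j^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{t\geq1}h_{j,\pm t}z^{\pm t}\Big).$$
The remaining relations, among the $x^+_{j,r}$ and among the $x^-_{j,r}$, will not appear in the proof.

\begin{rem} For $n=1$ we have $C_{0,1}(z)=-2$. This is the convention adopted for $\U_q(sl_2^{tor})$ in \cite{H4}, following \cite{N3}.
\end{rem}

\section{Representations of $\U_n$}

In this section $1\leq n\leq\infty$ is fixed. We find a condition satisfied by the $q$-character of a Kirillov-Reshetikhin module, and we show that it leaves only one possibility.

\subsection{Monomials}

An \emph{$l$-weight} is a character of the commutative algebra generated by the $k_j^{\pm1}$ and $h_{j,t}$. We multiply $l$-weights by multiplying their values on the series $\phi_j^\pm(z)$. As in \cite{FR}, a Laurent monomial $m=\prod Y_{j,c}^{u_{j,c}(m)}$ ($j\in I_n$, $c\in\CC^*$) is identified with the $l$-weight which sends $\phi_j^\pm(z)$ to the expansion in $z^{\pm1}$ of
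$$m_j(z)=\prod_{c}\Big(q\,\frac{1-zcq^{-1}}{1-zcq}\Big)^{u_{j,c}(m)}.$$
This $l$-weight sends $h_{j,t}$ to $\frac{[t]_q}{t}\sum_c u_{j,c}(m)c^t$, so it determines $m$. The order of the pole of $m_j(z)$ at $z=b^{-1}$ (negative in case of a zero) is
$$p_{j,b}(m)=u_{j,bq^{-1}}(m)-u_{j,bq}(m).$$

Let $A_{j,b}=Y_{j,bq^{-1}}Y_{j,bq}Y_{j-1,b}^{-1}Y_{j+1,b}^{-1}$. Then $p_{j,b}(A_{j,b})=0$, and
\begin{equation}\label{A}
A_{j,b}(k_{j'})=q^{C_{j',j}(1)},\qquad A_{j,b}(h_{j',t})=\frac{[t]_q}{t}\,C_{j',j}(q^t)\,b^t.
\end{equation}
We write $\mathcal{A}_j$ for the group generated by the $A_{j,b}$, $b\in\CC^*$.

Fix $a\in\CC^*$. By choosing representatives of $\CC^*/q^\ZZ$, define a \emph{level} $\lev:\CC^*\to\ZZ$ with $\lev(a)=0$ and $\lev(cq)=\lev(c)+1$. In a product of powers of the $A_{j,b}$, take a factor for which $\lev(b)$ is maximal. No other factor involves $Y_{j,bq}$, so
\begin{equation}\label{top}
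\text{the exponent of $Y_{j,bq}$ in the product equals that of $A_{j,b}$.}
\end{equation}
In particular the $A_{j,b}$ are multiplicatively independent.

\subsection{Kirillov-Reshetikhin modules}

Fix $i\in\ZZ$ and $k\geq1$, and put
$$M=Y_{[i],a}Y_{[i],aq^2}\cdots Y_{[i],aq^{2k-2}},\qquad b_0=aq^{2k-1}.$$
The Kirillov-Reshetikhin module $V$ is the simple integrable module in the category $\mathcal{O}$ generated by an eigenvector $w$ of $l$-weight $M$ which is killed by all $x_{j,r}^+$. Its existence belongs to the classification by Drinfeld polynomials (\cite{CP, N1}, \cite[Theorem 4.9]{H1}) and is presupposed by the statement of the theorem. Spelled out, the definition gives the following, where the simple roots $\alpha_j$ are taken linearly independent as usual.
\begin{itemize}
\item[(a)] $V$ is the direct sum of its weight spaces $V[\nu]$, $\nu\in\bigoplus_j\NN\alpha_j$. The space $V[\nu]$ is spanned by the vectors $x^-_{j_1,r_1}\cdots x^-_{j_d,r_d}w$ with $\alpha_{j_1}+\cdots+\alpha_{j_d}=\nu$.
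\item[(b)] (Simplicity.) If $\nu\neq0$, no non-zero vector of $V[\nu]$ is killed by all $x^+_{j,r}$.
\item[(c)] (Integrability.) Each space $\bigoplus_{r\in\ZZ}V[\nu+r\alpha_j]$ is finite-dimensional.
\end{itemize}
Each $V[\nu]$ is the direct sum of its \emph{$l$-weight spaces}, the joint generalized eigenspaces of the $k_j$ and $h_{j,t}$. The $q$-character $\chi_q(V)$ is the formal sum of the $l$-weights, counted with the dimensions of these spaces.

\begin{lem}\label{step}
Let $E,E'$ be $l$-weight spaces, of $l$-weights $\gamma,\gamma'$. Fix $j$ and a sign, and let $X_r:E\to E'$ be the component of $x_{j,r}^\pm$. If the $X_r$ are not all zero, there is $b\in\CC^*$ such that $\gamma'=\gamma A_{j,b}^{\pm1}$ and $\sum_{r\geq0}X_rz^r$ is a rational function with no pole in $\CC\setminus\{b^{-1}\}$.
\end{lem}

\demo On $\operatorname{Hom}(E,E')$ the operator $\ad h_{j',t}$ has the single eigenvalue $\gamma'(h_{j',t})-\gamma(h_{j',t})$. By \eqref{hx}, the operator $S=\pm[2]_q^{-1}\ad h_{j,1}$ sends $X_r$ to $X_{r+1}$. So it is an automorphism of the span of the $X_r$, with a single eigenvalue $b\neq0$. On this span \eqref{hx} reads $\ad h_{j',t}=\pm\frac{[t]_q}{t}C_{j',j}(q^t)S^t$. Comparing eigenvalues, and using \eqref{hx} for the $k_{j'}$, we get $\gamma'=\gamma A_{j,b}^{\pm1}$ from \eqref{A}. Finally $\sum_{r\geq0}X_rz^r=(1-zS)^{-1}X_0$.\qed

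\begin{lem}\label{shape}
The monomial $M$ has coefficient $1$ in $\chi_q(V)$. Every other $l$-weight of $V$ has the form
\begin{equation}\label{form}
M\prod_{j,b}A_{j,b}^{-v_{j,b}}\qquad\text{with all $v_{j,b}\geq0$ and $v_{[i],b_0}\geq1$,}
\end{equation}
and it occurs only in $V[\nu]$ for $\nu=\sum v_{j,b}\alpha_j$.
\end{lem}

\demo We have $M_j(z)=1$ for $j\neq[i]$, and $M_{[i]}(z)=q^{-k}+(q^k-q^{-k})/(1-zb_0)$. So \eqref{xx} gives
$$x^+_{j',r'}x^-_{j,r}w=\delta_{j',j}\,\delta_{j,[i]}\,[k]_q\,b_0^{r+r'}w.$$
By (b), $x^-_{j,r}w=\delta_{j,[i]}\,b_0^r\,x^-_{[i],0}w$. By \eqref{hx} and \eqref{A}, this vector has $l$-weight $MA_{[i],b_0}^{-1}$. Induction with (a) and Lemma \ref{step} shows that, for $\nu\neq0$, the $l$-weights of $V[\nu]$ have the form \eqref{form} with $\nu=\sum v_{j,b}\alpha_j$. The $v_{j,b}$ are determined by the monomial, since the $A_{j,b}$ are independent.\qed

\subsection{Cancellation of poles}

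\begin{defi}\label{reg}
A formal sum of monomials $f=\sum f_m m$, $f_m\in\ZZ$, is said to be \emph{regular} if for all $j\in I_n$, $b\in\CC^*$ and all monomials $m$:

i) only finitely many monomials of $f$ lie in $m\mathcal{A}_j$;

ii) if $p=p_{j,b}(m)>0$, then $(1+X)^p$ divides the Laurent polynomial
$$F(X)=\sum_{r\in\ZZ}f_{mA_{j,b}^{-r}}X^r.$$
\end{defi}

A difference of regular sums is clearly regular.

\begin{prop}\label{trace}
$\chi_q(V)$ is regular.
\end{prop}

\demo Condition i) follows from (c) and Lemma \ref{shape}. For ii), let $E$ be the sum of the $l$-weight spaces of the monomials $mA_{j,b}^{-r}$, $r\in\ZZ$. It is finite-dimensional. Let $\pi$ be the projection onto $E$ along the other $l$-weight spaces, and $\pi'=1-\pi$. Put $x(z)=\sum_{r\geq0}x^+_{j,r}z^r$ and $y=x^-_{j,0}$. By \eqref{xx}, $\phi_j^+(z)-k_j^{-1}=(q-q^{-1})[x(z),y]$. Therefore
$$\frac{\tr_E\big(\phi_j^+(z)-k_j^{-1}\big)}{q-q^{-1}}
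=\tr_E\big[\pi x(z)\pi,\pi y\pi\big]+\tr_E\big(\pi x(z)\pi'y\big)-\tr_E\big(\pi y\pi'x(z)\big).$$
The first term on the right is zero. The other two involve finitely many components of $x(z)$, each joining an $l$-weight space inside $E$ to one outside $E$. Two such $l$-weights cannot differ by $A_{j,b}^{\pm1}$. By Lemma \ref{step}, these components have no pole at $b^{-1}$. Hence $\tr_E\phi_j^+(z)$ has no pole at $b^{-1}$.

On the other hand, summing eigenvalues gives
$$\tr_E\phi_j^+(z)=m_j(z)\,F(g(z)),\quad\text{where}\quad g(z)=(A_{j,b}^{-1})_j(z)=q^{-2}\,\frac{1-zbq^2}{1-zbq^{-2}}.$$
So $F(g(z))$ vanishes to order at least $p$ at $b^{-1}$. But $g$ is a non-constant M\"obius transformation with $g(b^{-1})=-1$. Thus $F$ vanishes to order at least $p$ at $-1$.\qed

\subsection{Uniqueness}

\begin{lem}\label{dom}
Let $f$ be regular and $j\in I_n$. If a coset of $\mathcal{A}_j$ contains a monomial of $f$, then it contains a monomial $m^*$ of $f$ with $u_{j,c}(m^*)\geq0$ for all $c$.
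\end{lem}

\demo Let $S$ be the finite set of monomials of $f$ in the coset, and write $u_c=u_{j,c}$. Order $\CC^*$ totally by level, breaking ties arbitrarily. Choose $m^*\in S$ with $(u_c(m^*))_c$ lexicographically largest, two families being compared at the smallest $c$ where they differ. Say that $m$ \emph{agrees with $m^*$ below $c$} if $u_{c'}(m)=u_{c'}(m^*)$ for all $c'<c$. Call $c$ \emph{bad} if some $m\in S$ agrees with $m^*$ below $c$ and has $u_c(m)<0$. There are finitely many bad points, and it is enough to show that there are none.

Suppose that $bq$ is the smallest bad point, with witness $m$, and put $u=u_{bq^{-1}}(m)=u_{bq^{-1}}(m^*)$. The monomial $mA_{j,b}^{-r}$ agrees with $m^*$ below $bq^{-1}$, and its exponent at $bq^{-1}$ is $u-r$. If it lies in $S$, then $r\geq0$ by the choice of $m^*$, and $r\leq u$ because $bq^{-1}$ is not bad. So the $F$ of Definition \ref{reg} is a non-zero polynomial of degree at most $u$. Yet it is divisible by $(1+X)^p$ with $p=u-u_{bq}(m)>u\geq 0$, a contradiction.\qed

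\begin{prop}\label{unique}
A regular sum $f$ whose monomials all have the form \eqref{form} is zero.
\end{prop}

\demo For $m$ of the form \eqref{form}, let $s(m)\geq2k-1$ be the largest level of a $b$ with some $v_{j,b}>0$. Let $J(m)\neq\emptyset$ be the set of nodes $j$ at which this level is reached. The variables in $M$ have level at most $2k-2$. So by \eqref{top}, for each $j\in J(m)$ some $Y_{j,c}$ has a negative exponent in $m$.

Suppose $f\neq0$. Choose a monomial $m$ of $f$ with $s(m)$ minimal and, subject to this, with $|J(m)|$ minimal. Take $j\in J(m)$, and let $m^*\in m\mathcal{A}_j$ be given by Lemma \ref{dom}. Then $j\notin J(m^*)$. Since $m$ and $m^*$ have the same $v_{j',b}$ for all $j'\neq j$, either $s(m^*)<s(m)$, or $s(m^*)=s(m)$ and $J(m^*)=J(m)\setminus\{j\}$. Both contradict the choice of $m$.\qed

\section{Application to the character formula}

We now compare $\chi_q(V)$ with the tableau sum. For $1\leq n\leq\infty$, define the map $\phi_n$ on monomials multiplicatively by $\phi_n(Y_{R,c})=Y_{[R],c}$ ($R\in\ZZ$), and apply it to sums term by term. It sends $A_{R,b}$ to $A_{[R],b}$.

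Consider the cells $(\alpha,\beta)\in\ZZ^2$ with $\alpha\leq i$ and $1\leq\beta\leq k$. The row index $\alpha$ grows downwards and $\beta$ grows to the right. Let $\T_{i,k}$ be the set of integer fillings $T=(T_{\alpha,\beta})$ which increase weakly along rows, increase strictly down columns, and satisfy $T_{\alpha,\beta}=\alpha$ for $\alpha\ll0$. Put
$$\boxed{R}_{\,c}=Y_{R-1,cq^R}^{-1}Y_{R,cq^{R-1}},\qquad c_{\alpha,\beta}=aq^{i-1+2(\beta-\alpha)},\qquad m_T=\prod_{\alpha,\beta}\boxed{T_{\alpha,\beta}}_{\,c_{\alpha,\beta}}.$$
Each variable occurs in finitely many factors, since a column has no repeated entry.

Write $W_{k,a}^{(i)}$ for the module $V$ when $n=\infty$, and $\mathcal{W}_{k,a}^{([i])}$ when $n<\infty$.

\begin{thm}[{\cite[Theorems 3.14 and 4.2]{H4}}]\label{main}
For all $i\in\ZZ$, $k\geq0$, $a\in\CC^*$ we have $\chi_q(W_{k,a}^{(i)})=\sum_{T\in\T_{i,k}}m_T$, and for all $1\leq n<\infty$
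$$\chi_q(\mathcal{W}_{k,a}^{([i])})=\phi_n\big(\chi_q(W_{k,a}^{(i)})\big)=\sum_{T\in\T_{i,k}}\phi_n(m_T).$$
\end{thm}

For $k=0$ all terms equal $1$, so we keep $k\geq1$. For the tableau $T_0$ with entries $\alpha$ in row $\alpha$, the product telescopes in each column and $\phi_n(m_{T_0})=M$. From the definitions,
\begin{equation}\label{shift}
\boxed{R+1}_{\,c}=\boxed{R}_{\,c}\,A_{R,cq^R}^{-1}.
\end{equation}
Any $T\in\T_{i,k}$ has $T_{\alpha,\beta}\geq\alpha$, with equality for almost all cells. So
\begin{equation}\label{prod}
m_T=m_{T_0}\prod_{\alpha,\beta}\ \prod_{\alpha\leq R<T_{\alpha,\beta}}A_{R,\,c_{\alpha,\beta}q^R}^{-1}.
\end{equation}
If an entry exceeds its row index, so do all entries below it and to its right. Hence $T\neq T_0$ forces $T_{i,k}>i$. As $c_{i,k}q^i=b_0$, we see that
\begin{equation}\label{tabform}
\text{$\phi_n(m_T)$ has the form \eqref{form} for every $T\neq T_0$.}
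\end{equation}

Fix $b\in\CC^*$. For $R\in\ZZ$, let $\Delta_R$, $\Delta_R^+$, $\Delta_R^-$ be the sets of cells where $c_{\alpha,\beta}q^R$ equals $b$, $bq^2$, $bq^{-2}$ respectively. Each is empty or is a diagonal $\beta-\alpha=\text{const}$. The right and upper neighbours of a cell of $\Delta_R$ lie in $\Delta_R^+$. Its left and lower neighbours lie in $\Delta_R^-$.

Say that $R$ is \emph{free} in $T$ if exactly one entry on $\Delta_R$ belongs to $\{R,R+1\}$, and replacing it by the other element of this pair gives a tableau of $\T_{i,k}$. This replacement is the \emph{flip} at $R$.

\begin{lem}\label{free}
We have $p_{R,b}(m_T)\leq1$, and $p_{R,b}(m_T)\leq0$ if $R$ is not free in $T$.
\end{lem}

\demo Only the entries $R$ and $R+1$ contribute variables $Y_{R,c}$. Reading off their exponents gives $p_{R,b}(m_T)=N-N'$, where
\begin{align*}
N&=\#\{\text{entries $R$ or $R+1$ on $\Delta_R$}\},\\
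N'&=\#\{\text{entries $R$ on $\Delta_R^+$}\}+\#\{\text{entries $R+1$ on $\Delta_R^-$}\}.
\end{align*}
Entries increase strictly along a diagonal, so $N\leq2$. The case $N=0$ is clear.

If $N=2$, then $T_{\alpha,\beta}=R$ and $T_{\alpha+1,\beta+1}=R+1$ for some $(\alpha,\beta)\in\Delta_R$. This forces $T_{\alpha,\beta+1}=R$ and $T_{\alpha+1,\beta}=R+1$. So $N'\geq2$.

Let $N=1$. An entry $R$ can be raised to $R+1$ unless its right neighbour is $R$ or its lower neighbour is $R+1$. An entry $R+1$ can be lowered to $R$ unless its upper neighbour is $R$ or its left neighbour is $R+1$. Each of these obstructions is counted in $N'$. So $N'\geq1$ if $R$ is not free.\qed

\begin{prop}\label{cubes}
For $1\leq n\leq\infty$, the sum $\sum_{T\in\T_{i,k}}\phi_n(m_T)$ is well defined and regular.
\end{prop}

\demo Fix $j\in I_n$. We first show that a coset of $\mathcal{A}_j$ contains $\phi_n(m_T)$ for only finitely many $T$. By independence of the $A_{j',b}$, all these $T$ have the same number $e$ of factors with $[R]\neq j$ in \eqref{prod}. If $T\neq T_0$, let $\alpha_0\leq i$ be the first row where $T$ differs from $T_0$, and let $\rho=T_{i,k}>i$ be the largest entry. Every $R$ with $\alpha_0\leq R<\rho$ occurs in \eqref{prod}: in row $R$ if $R\leq i$, and in the cell $(i,k)$ if $R\geq i$. Two consecutive integers cannot both have class $j$, so $\rho-\alpha_0\leq2e+1$. This leaves finitely many $T$. Hence the sum is well defined and satisfies i).

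For ii), fix $b$ and consider only the integers $R$ with $[R]=j$. Finitely many of them are free in a given $T$. Indeed, for $R\gg0$ the entries $R,R+1$ are absent, and for $R\ll0$ they fill two whole rows. A flip is its own inverse, and whether $R$ is free depends only on the positions of the entries $R$ and $R+1$. As the pairs $\{R,R+1\}$ are disjoint, the flips commute and preserve the set of free integers.

Thus $\T_{i,k}$ splits into cubes: a tableau with $t$ free integers lies in a class of $2^t$ tableaux related by flips. Let $T$ be the member of the class in which all $t$ flippable entries take their lower value. By \eqref{shift}, the class contributes
$$\phi_n(m_T)\,(1+A_{j,b}^{-1})^t$$
to the sum. By Lemma \ref{free},
$$p_{j,b}(\phi_n(m_T))=\sum_{[R]=j}p_{R,b}(m_T)\leq t.$$
Since $p_{j,b}$ is constant on each set $mA_{j,b}^\ZZ$, every class satisfies ii), and so does their sum.\qed

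\medskip

\noindent{\it \small Proof of Theorem \ref{main}:}\quad Let $1\leq n\leq\infty$ and $f=\chi_q(V)-\sum_T\phi_n(m_T)$. By Propositions \ref{trace} and \ref{cubes}, $f$ is regular. By Lemma \ref{shape} and \eqref{tabform}, $M$ cancels in $f$ and all monomials of $f$ have the form \eqref{form}. So $f=0$ by Proposition \ref{unique}. The case $n=\infty$ is the first formula of the theorem. Together with the case $n<\infty$, it gives the second.\qed

\begin{rem}
In particular we recover the positivity conjecture \cite[Conjecture 5.3]{H4} for Kirillov-Reshetikhin modules. We make no claim about that conjecture for other modules.
\end{rem}

As an illustration, take $n=3$, $i=0$, $k=1$, $a=1$, and the column $T$ with entries $\ldots,-3,-2,0,2$. Then
$$m=\phi_3(m_T)=Y_{0,q^2}Y_{1,q^3}^{-1}Y_{2,q^2}^2Y_{3,q^3}^{-1},\qquad p_{2,q^3}(m)=2.$$
For $j=2$ and $b=q^3$, the free integers are $-2$ and $2$, and the cube of $T$ contributes $m(1+A_{2,q^3}^{-1})^2$. The double pole thus accounts for the multiplicity $2$ of $Y_{0,q^2}Y_{2,q^2}Y_{2,q^4}^{-1}$ recorded in \cite[Section 4]{H4}.

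\end{document}
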